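\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{A Jarn\'{\i}k theorem for lattice points in polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\AAA{\mathcal{A}}
\def\HHH{\mathcal{H}}
\def\NNN{\mathcal{N}}
\def\Rr{\mathbb{R}}
\def\Zz{\mathbb{Z}}
\def\SO{\mathrm{SO}}
\def\SL{\mathrm{SL}}
\def\card{\mathrm{card}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
For a convex polytope $P\subset\Rr^d$ with the origin in its interior and a unimodular lattice $\Lambda$, consider the remainder
\[
\card(\Lambda\cap tP)-t^d|P|.
\]
We show that if $0<\gamma<d-1$, then the lattices for which it has growth exponent $\gamma$ form a set of Hausdorff codimension $\gamma/(d-\gamma)$, and that the same is true among the rotations of any given lattice. This extends a planar theorem of Aggarwal and Gorodnik to every dimension. It follows from an integral test for Hausdorff measure, which is new also in the plane. As an application, Madelung's series, summed over the dilates of a convex polyhedron, diverges for a set of orientations of dimension exactly $5/2$.
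\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The lattice point problem for polytopes goes back to the work of Hardy and Littlewood~\cite{HL} on right-angled triangles, and is governed by Diophantine approximation. Let $d\ge2$, let $P\subset\Rr^d$ be a convex polytope with the origin in its interior, and let $\Gamma\subset\Rr^d$ be a lattice. For $g\in\SL_d(\Rr)$ and $t\ge1$, put\footnote{Here $|A|$ is the volume of a set $A$, while $|x|$ is the Euclidean length of a vector $x$. We also abbreviate $\exp(2\pi\mathrm{i}u)$ to $\ee(u)$.}
\begin{equation}\label{eq:1.1}
E(g,t)=\card(g\Gamma\cap tP)-\frac{t^d|P|}{\det\Gamma}.
\end{equation}
One asks how fast \eqref{eq:1.1} can grow with $t$, and for how many $g$ each rate of growth occurs.

The trivial bound $O(t^{d-1})$ is attained when a facet of $P$ is parallel to a lattice hyperplane. The typical remainder is far smaller. Khinchin~\cite{Kh} for $d=2$, and Skriganov~\cite{Sk} for all $d$, proved that
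\[
E(g,t)=O((\log t)^{d-1+\varepsilon})
\]
for almost every lattice and for almost every rotation. Brandolini, Colzani and Travaglini~\cite{BCT} bounded the mean absolute remainder, over rotations and translations, by a multiple of $(\log t)^d$.

It is then natural to ask for the size of the null sets on which the remainder grows like a power $t^\gamma$. In the plane, this was determined recently by Aggarwal and Gorodnik~\cite[Theorem 1.4]{AG}. For $0<\gamma<1$, they showed that the unimodular lattices with growth exponent $\gamma$ form a set of Hausdorff dimension
\begin{equation}\label{eq:1.2}
4-\frac{2}{2-\gamma},
\end{equation}
even if large values of both signs are required. Their proof reduces \eqref{eq:1.1} to sums of fractional parts, which are evaluated by continued fractions.

This reduction to continued fractions is special to the plane. For $d\ge3$, faces of every dimension contribute to \eqref{eq:1.1}, many vectors of the dual lattice may act together, and to our knowledge the question has remained open. We answer it here, both for the space of lattices and for the rotations of a single lattice.

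\section{Main Results}\label{sec:2}

Let $G$ be either $\SO(d)$ or $\SL_d(\Rr)$, and let $n=\dim G$. Distances in $G$ are measured in the operator norm, and $\HHH^s$ denotes $s$-dimensional Hausdorff measure.

\begin{theorem}\label{th:1}
Let $0<\gamma<d-1$ and $\kappa=\gamma/(d-\gamma)$, and let $U\subset G$ be open and non-empty. Then the set of $g\in U$ for which $E(g,t)\ne o(t^\gamma)$ has Hausdorff dimension $n-\kappa$. Its subset on which
\[
\limsup_{t\to\infty}\frac{E(g,t)}{t^\gamma}=+\infty,\qquad
\liminf_{t\to\infty}\frac{E(g,t)}{t^\gamma}=-\infty,\qquad
E(g,t)=O(t^\gamma\log t)
\]
has infinite $\HHH^{n-\kappa}$-measure, and so has the same dimension.
\end{theorem}

The space of unimodular lattices is covered by $\SL_d(\Rr)$, so the case $d=2$, $n=3$ gives \eqref{eq:1.2}. Theorem~\ref{th:1} is a consequence of the following zero--infinity law.

\begin{theorem}\label{th:2}
Let $0<\kappa<d-1$, let $\psi:[1,\infty)\to(0,\infty)$ be non-decreasing, and consider the integral
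\begin{equation}\label{eq:2.1}
\int_1^\infty\frac{t^{d\kappa}}{\psi(t)^{1+\kappa}}\,\frac{\dd t}{t}.
\end{equation}
\begin{enumerate}
\item[(i)] If it converges, then $E(g,t)=o(\psi(t))$ for $\HHH^{n-\kappa}$-almost every $g\in G$.
\item[(ii)] If it diverges, then the set of $g$ for which $E(g,t)/\psi(t)$ has upper limit $+\infty$ and lower limit $-\infty$ has infinite $\HHH^{n-\kappa}$-measure in every non-empty open subset of $G$.
\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{th:1}, note that $\gamma(1+\kappa)=d\kappa$. The integral diverges for $\psi(t)=t^\gamma$ and converges for $\psi(t)=t^\gamma\log2t$, which gives the second assertion. For $\psi(t)=t^\gamma$ it converges as soon as $\kappa$ is replaced by a smaller positive number, which gives the upper bound for the dimension. This way of isolating an exact order is familiar in Diophantine approximation; see~\cite{BDV1}.

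Part (i) rests on a weak type inequality for the Hausdorff content
\[
\HHH^s_\infty(Z)=\inf\Bigl\{\sum_i(\operatorname{diam}Z_i)^s:Z\subset\bigcup_iZ_i\Bigr\}.
\]
Let $\NNN$ consist of the outer unit normals to the facets of $P$ and the coordinate vectors $\pm e_1,\ldots,\pm e_d$. Let $\AAA(t)$ be the family of all subsets of $[-t,t]^d$ of the form
\begin{equation}\label{eq:2.2}
A=\{x\in\Rr^d:x\cdot\nu\le b_\nu\text{ for every }\nu\in\NNN\},\qquad b_\nu\in\Rr,
\end{equation}
and put
\[
D(g,t)=\sup_{A\in\AAA(t)}\Bigl|\card(g\Gamma\cap A)-\frac{|A|}{\det\Gamma}\Bigr|.
\]

\begin{theorem}\label{th:3}
Let $0<\kappa<d-1$, and let $\Omega\subset G$ be compact. Then\footnote{The letters $c$ and $C$ stand for positive constants, not always the same, which depend at most on $P$, $\Gamma$, $\Omega$ and $\kappa$.} for all $t\ge1$ and $\lambda>0$,
\[
\HHH^{n-\kappa}_\infty(\{g\in\Omega:D(g,t)>\lambda\})\le C\,\frac{t^{d\kappa}}{\lambda^{1+\kappa}}.
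\]
\end{theorem}

The absence of any logarithmic factor here is what makes the test \eqref{eq:2.1} exact.

Our application concerns the electrostatic potential in a rock salt crystal. For $m\in\Zz^3$, let $\sigma(m)=(-1)^{m_1+m_2+m_3}$. The Epstein zeta function $\zeta_\sigma(s)=\sum_{m\ne0}\sigma(m)|m|^{-s}$ extends to an entire function, and $\zeta_\sigma(1)=-1.7475\ldots$ is Madelung's constant. The series at $s=1$ converges when summed over expanding cubes parallel to the axes, but not over expanding balls; see~\cite{BBT,BBP}. For $d=3$ and $\rho\in\SO(3)$, put
\[
S(\rho,t)=\sum_{\substack{0\ne m\in\Zz^3\\ \rho m\in tP}}\frac{\sigma(m)}{|m|}.
\]

\begin{theorem}\label{th:4}
The set of $\rho\in\SO(3)$ for which $S(\rho,t)$ does not tend to Madelung's constant as $t\to\infty$ has Hausdorff dimension $5/2$. So has the set of $\rho$ for which $S(\rho,t)$ is unbounded.
\end{theorem}

\begin{remark}
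We do not treat the value $\kappa=0$, which corresponds to Haar measure. For planar lattices, a dichotomy in that case is given in \cite[Theorem 1.2]{AG}.
\end{remark}

In Section~\ref{sec:3}, we bound $D(g,t)$ by counting dual vectors in boxes. Section~\ref{sec:4} contains the proofs of Theorem~\ref{th:3} and Theorem~\ref{th:2}(i), and Section~\ref{sec:5} the proof of Theorem~\ref{th:2}(ii). Madelung's series is discussed in Section~\ref{sec:6}.

\section{Poisson Summation and Flags of Faces}\label{sec:3}

We start with smoothing, Poisson summation and repeated use of the divergence theorem, as in \cite{BCT} and in the work of Chen and Travaglini~\cite{CT}, where the shape of the polytope also varies. Sums over boxes adapted to flags of faces go back to Skriganov~\cite{Sk}. We give the details because we need a precise form of the outcome.

By a \emph{flag} we mean a chain $V=(V_1\subset\ldots\subset V_d=\Rr^d)$, where $\dim V_j=j$ and each $V_j$ with $j<d$ is an intersection of hyperplanes $\nu^\perp$ with $\nu\in\NNN$. There are finitely many flags. For each of them, fix an orthonormal basis whose first $j$ vectors span $V_j$ for every $j$. Write $\xi_1,\ldots,\xi_d$ for the coordinates of $\xi$ in this basis, and put
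\[
m_{V,j}(\xi)=\max\{t^{-1},|\xi_1|,\ldots,|\xi_j|\}.
\]
We claim that every $A\in\AAA(2t)$ satisfies
\begin{equation}\label{eq:3.1}
|\widehat{\chi}_A(\xi)|\le C\sum_V\prod_{j=1}^d\frac1{m_{V,j}(\xi)}.
\end{equation}

We may assume that $A$ has interior points. For a face $F$ of dimension $j$, parallel to the subspace $L$, let $I_F$ be the integral of $\ee(-\xi\cdot x)$ over $F$. We show by induction on $j$ that
\[
|I_F|\le C\sum_{V:\,V_j=L}\ \prod_{i=1}^j\frac1{m_{V,i}(\xi)},
\]
starting from $|I_F|=1$ for a vertex. Let $\xi_L$ be the orthogonal projection of $\xi$ on $L$. If $|\xi_L|\le1/t$, then every $m_{V,i}(\xi)$ above equals $1/t$, and the bound $|I_F|\le Ct^j$ suffices. Otherwise $m_{V,j}(\xi)\le|\xi_L|$, and the divergence theorem in $F$ gives
\[
|I_F|\le\frac1{2\pi|\xi_L|}\sum_{F'}|I_{F'}|,
\]
where $F'$ runs over the boundedly many facets of $F$. This completes the induction and proves \eqref{eq:3.1}.

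Fix a smooth function $\varphi\ge0$ of integral $1$ supported in the unit ball, and put $\varphi_\varepsilon(x)=\varepsilon^{-d}\varphi(x/\varepsilon)$ for $0<\varepsilon\le1$. Write $A\in\AAA(t)$ in the form \eqref{eq:2.2} with $b_{\pm e_i}\le t$, and define $A^\pm$ by replacing each $b_\nu$ by $b_\nu\pm\varepsilon$. Then $A^\pm\in\AAA(2t)$, and
\[
\chi_{A^-}\ast\varphi_\varepsilon\le\chi_A\le\chi_{A^+}\ast\varphi_\varepsilon,
\qquad
|A^+\setminus A^-|\le C\varepsilon t^{d-1}.
\]
Poisson summation and \eqref{eq:3.1} therefore give
\begin{equation}\label{eq:3.2}
D(g,t)\le C\varepsilon t^{d-1}
+C\sum_V\sum_{0\ne\xi\in(g\Gamma)^\ast}(1+\varepsilon|\xi|)^{-d}\prod_{j=1}^d\frac1{m_{V,j}(\xi)},
\end{equation}
where $(g\Gamma)^\ast=g^{-T}\Gamma^\ast$ is the dual lattice.

For $a=(a_1,\ldots,a_d)$ with $0<a_1\le\ldots\le a_d$, write $[a]=a_1\cdots a_d$. Let $N_{V,a}(g)$ be the number of non-zero vectors of $(g\Gamma)^\ast$ in the box
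\[
B_{V,a}=\{\xi:|\xi_j|\le a_j\text{ for }1\le j\le d\}.
\]
Call $a$ \emph{dyadic} if every $ta_j$ belongs to $\{1,2,4,\ldots\}$. Given $\xi$, round each $m_{V,j}(\xi)$ up to the nearest such value $a_j$. Then $\xi\in B_{V,a}$, each $a_j\le2m_{V,j}(\xi)$, and $1+\varepsilon a_d\le3(1+\varepsilon|\xi|)$. Hence \eqref{eq:3.2} implies
\begin{equation}\label{eq:3.3}
D(g,t)\le C\varepsilon t^{d-1}
+C\sum_V\sum_{a\text{ dyadic}}\frac{N_{V,a}(g)}{[a]}\,(1+\varepsilon a_d)^{-d}.
\end{equation}

Next, we average with respect to Haar measure $\dd g$. For every compact $\Omega\subset G$ and every $a$, dyadic or not, we have
\begin{equation}\label{eq:3.4}
\int_\Omega N_{V,a}(g)\,\dd g\le C[a].
\end{equation}
To see this, enlarge $\Omega$ so that it is invariant under left multiplication by $\SO(d)$. We may then average first over the rotations of the lattice $(g\Gamma)^\ast$. The part of the sphere $|\xi|=r$ that lies in $B_{V,a}$ spans a sector of volume at most $2^da_1\cdots a_{d-1}r$. It therefore makes up a proportion at most $Ca_1\cdots a_{d-1}r^{1-d}$ of the sphere, and it is empty if $r>\sqrt d\,a_d$. Uniformly for $g\in\Omega$, the sum of $|\xi|^{1-d}$ over the non-zero dual vectors with $|\xi|\le\sqrt d\,a_d$ is at most $Ca_d$. This proves \eqref{eq:3.4}.

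There are at most $(i+1)^{d-1}$ dyadic $a$ with $a_d=2^i/t$. Taking $\varepsilon=t^{1-d}$ in \eqref{eq:3.3}, and noting that $tP\in\AAA(Ct)$, we obtain
\begin{equation}\label{eq:3.5}
\int_\Omega|E(g,t)|\,\dd g\le C(\log t)^d,\qquad t\ge2.
\end{equation}

Finally, we record how to pass from measure to content. Suppose that $Z\subset\Omega$ and $0<r\le1$, and that the $r$-neighbourhood of $Z$ in $G$ has Haar measure at most $\mu$. A maximal $r$-separated subset of $Z$ has at most $C\mu r^{-n}$ elements, and so
\begin{equation}\label{eq:3.6}
\HHH^{n-\kappa}_\infty(Z)\le C\mu r^{-\kappa}.
\end{equation}
Such neighbourhoods lie in a fixed compact set, on which \eqref{eq:3.4} and \eqref{eq:3.5} remain available. Content is countably subadditive and has the same null sets as Hausdorff measure, so the convergence part of the Borel--Cantelli lemma applies to it.

\section{The Convergence Case}\label{sec:4}

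We first prove Theorem~\ref{th:3}. It suffices to do so with the condition $D(g,t)>\lambda$ replaced by $D(g,t)>C\lambda$. Since $D(g,t)\le Ct^{d-1}$ on $\Omega$, we may assume that $\lambda\le t^{d-1}$. Put
\[
Q=t^{d-1}/\lambda\ge1,\qquad\theta=\kappa/2.
\]
Call a dyadic $a$ \emph{thin} if
\begin{equation}\label{eq:4.1}
[a]\le\frac1\lambda\Bigl(\frac Q{a_d}\Bigr)^\theta,
\qquad\text{that is, if}\qquad
\prod_{j=1}^{d-1}(ta_j)\le\Bigl(\frac Q{a_d}\Bigr)^{1+\theta}.
\end{equation}
In particular, $a_d\le Q$ for thin $a$. Let
\[
Z_{V,a}=\{g\in\Omega:N_{V,a}(g)\ge1\},
\qquad
Z=\bigcup_V\bigcup_{a\text{ thin}}Z_{V,a}.
\]
We shall show that $Z$ has small content, and that $D(g,t)\le C\lambda$ outside $Z$.

Let $g\in Z_{V,a}$, with a non-zero dual vector $\xi=g^{-T}k\in B_{V,a}$, where $k\in\Gamma^\ast$. If $g'\in G$ is within distance $r=a_1/a_d$ of $g$, then
\[
|(g')^{-T}k-\xi|\le Cr|\xi|\le Ca_1,
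\]
so that $N_{V,Ca}(g')\ge1$. By \eqref{eq:3.4}, the $r$-neighbourhood of $Z_{V,a}$ has measure at most $C[a]$. If $a$ is thin and $u=Q/a_d$, it follows from \eqref{eq:3.6} and $a_1\ge1/t$ that
\[
\HHH^{n-\kappa}_\infty(Z_{V,a})\le C[a](ta_d)^\kappa\le C\,\frac{(tQ)^\kappa}{\lambda}\,u^{\theta-\kappa}.
\]
By \eqref{eq:4.1}, at most $C(\log2u)^{d-1}$ thin $a$ have a given value of $u$. These values satisfy $u\ge1$ and lie in a geometric progression of ratio $2$. Since $\theta<\kappa$, summation gives
\begin{equation}\label{eq:4.2}
\HHH^{n-\kappa}_\infty(Z)\le C\,\frac{(tQ)^\kappa}{\lambda}=C\,\frac{t^{d\kappa}}{\lambda^{1+\kappa}}.
\end{equation}

Now let $g\in\Omega\setminus Z$, and take $\varepsilon=1/Q$ in \eqref{eq:3.3}. The first term there is $C\lambda$, and the thin $a$ contribute nothing. Fix a flag $V$ and a dyadic $a$ which is not thin. For $s\in\{1/t,2/t,4/t,\ldots,a_d\}$, consider the truncation
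\[
b(s)=(\min\{a_1,s\},\ldots,\min\{a_d,s\}).
\]
Then $b(1/t)$ is thin, whereas $b(a_d)=a$ is not. Let $s$ be the largest value for which $b=b(s)$ is thin. As $b(2s)$ is not thin, we have
\[
[b]\ge2^{-d}[b(2s)]\ge c\lambda^{-1}(Q/s)^\theta.
\]
Divide $B_{V,a}$ into $2^d[a]/[b]$ boxes with side lengths $b_1,\ldots,b_d$. The difference of two dual vectors in one of these boxes lies in $B_{V,b}$, and is therefore zero, because $g\notin Z$. Thus
\begin{equation}\label{eq:4.3}
\frac{N_{V,a}(g)}{[a]}\le\frac{2^d}{[b]}\le C\lambda\Bigl(\frac sQ\Bigr)^\theta.
\end{equation}

To estimate $s/Q$, write $v=a_d/Q$ and $z=ta_{d-1}$. Since $b$ is thin, we have $s\le Q$, and we distinguish two cases.

\textsc{Case} $s\ge a_{d-1}$. Then \eqref{eq:4.1}, applied to $b$, gives $(Q/s)^{1+\theta}\ge z$.

\textsc{Case} $s<a_{d-1}$. Then it gives $(Q/s)^{1+\theta}\ge ts$, whence $(Q/s)^{2+\theta}\ge tQ\ge z/v$.

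In both cases, $(Q/s)^{2+\theta}\ge z/(1+v)$. We also have $s/Q\le v$. Taking the geometric mean of the two bounds, we find that
\[
\Bigl(\frac sQ\Bigr)^\theta\le v^{\theta/2}\Bigl(\frac{1+v}z\Bigr)^\beta,
\qquad\beta=\frac{\theta}{4+2\theta}.
\]
At most $C(\log2z)^{d-2}$ dyadic $a$ have given values of $v$ and $z$. It now follows from \eqref{eq:3.3} and \eqref{eq:4.3} that
\[
D(g,t)\le C\lambda+C\lambda\sum_v v^{\theta/2}(1+v)^{\beta-d}\sum_{z=1,2,4,\ldots}\frac{(\log2z)^{d-2}}{z^\beta}\le C\lambda,
\]
since $v$ runs over a geometric progression of ratio $2$ and $\theta/2+\beta<d$. Together with \eqref{eq:4.2}, this proves Theorem~\ref{th:3}.

Suppose next that \eqref{eq:2.1} converges. As $\psi$ is monotone, this is equivalent to
\[
\sum_{j=1}^\infty2^{jd\kappa}\psi(2^j)^{-1-\kappa}<\infty.
\]
For positive integers $R$ and $\ell$, apply Theorem~\ref{th:3} with $t=2^{j+1}R$ and $\lambda=\psi(2^j)/\ell$, and then the Borel--Cantelli lemma. The function $D(g,t)$ is non-decreasing in $t$, and $G$ is a countable union of compact sets. We conclude that $\HHH^{n-\kappa}$-almost every $g\in G$ satisfies
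\begin{equation}\label{eq:4.4}
D(g,Rt)=o(\psi(t))\qquad\text{for every fixed }R\ge1.
\end{equation}
This contains Theorem~\ref{th:2}(i).

\section{The Divergence Case}\label{sec:5}

Let $\gamma=d\kappa/(1+\kappa)$, so that $0<\gamma<d-1$ and $\kappa(d-\gamma)=\gamma$. We may assume that the given open set $U$ lies in a compact set $\Omega$. Write $\|x\|_P=\inf\{t>0:x\in tP\}$. Fix a facet of $P$, with outer unit normal $\nu$ and at distance $h$ from the origin. On the cone over this facet, $\|x\|_P=x\cdot\nu/h$.

We shall show that a dual vector nearly parallel to $\nu$ makes the mean of $|E|$ large, that the mean of $E$ is almost always small, and that such dual vectors are sufficiently common.

\smallskip
\textsc{Step 1}. There is a constant $c_0>0$ with the following property. If $g\in\Omega$, $T$ is sufficiently large, and a non-zero $\xi\in(g\Gamma)^\ast$ satisfies
\begin{equation}\label{eq:5.1}
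\bigl|\xi-|\xi|\nu\bigr|\le c_0/T,
\end{equation}
then
\begin{equation}\label{eq:5.2}
\frac1T\int_T^{2T}|E(g,t)|\,\dd t\ge c\,\frac{T^{d-1}}{|\xi|}.
\end{equation}

Fix a smooth function $0\le w\le1$ supported in $(1,2)$ and equal to $1$ on $[\frac43,\frac53]$. For small $\eta>0$, let $0\le u\le1$ be a smooth function of period $1$, equal to $1$ within distance $\eta$ of $\Zz$ and to $0$ beyond distance $2\eta$. Put $\omega=h|\xi|$, so that $\omega\ge c$, and let
\[
f(t)=w(t/T)u(\omega t).
\]
If $x\in g\Gamma$ lies in the cone over our facet and $\|x\|_P\le2T$, then $\omega\|x\|_P=|\xi|\,\nu\cdot x$ differs from the integer $\xi\cdot x$ by at most $Cc_0$. If $Cc_0\le\eta$, then $u(\omega\|x\|_P)=1$ for all these points. The other lattice points contribute non-negative terms, and so
\[
\sum_{x\in g\Gamma}f(\|x\|_P)\ge cT^d,
\qquad\text{whereas}\qquad
\frac{|P|}{\det\Gamma}\int_T^{2T}f(t)\,\dd(t^d)\le C\eta T^d.
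\]
The constants here do not depend on $\eta$. We fix $\eta$ sufficiently small, and then $c_0$. Subtracting and integrating by parts, we obtain
\[
cT^d\le\int_T^{2T}f(t)\,\dd E(g,t)=-\int_T^{2T}f'(t)E(g,t)\,\dd t\le C|\xi|\int_T^{2T}|E(g,t)|\,\dd t,
\]
which is \eqref{eq:5.2}.

\smallskip
\textsc{Step 2}. Let
\[
M(g,T)=\frac1T\int_T^{2T}E(g,t)\,\dd t.
\]
Then $\HHH^{n-\kappa}$-almost every $g\in\Omega$ satisfies
\begin{equation}\label{eq:5.3}
|M(g,2^j)|\le2^{j\gamma}\qquad\text{for all large }j.
\end{equation}

The reason is that $M$ varies slowly with $g$. If $g\in\Omega$, and $g'\in G$ is at distance $r\le1$ from $g$, we claim that
\begin{equation}\label{eq:5.4}
|M(g',T)-M(g,T)|\le CrT^{d-1}.
\end{equation}
The function $F(y)=\min\{1,\max\{0,2-\|y\|_P\}\}$ is Lipschitz, has compact support, and is affine on each chamber of a finite arrangement of hyperplanes. We have
\[
M(g',T)-M(g,T)=\sum_{k\in\Gamma}H(k/T),
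\qquad H(y)=F(g'y)-F(gy).
\]
Since $\det g=\det g'=1$, the integral of $H$ is zero. The last sum is therefore bounded by the sum of the oscillations of $H$ on the fundamental cells of $T^{-1}\Gamma$, of which at most $CT^d$ meet the support of $H$.

If the images of a cell under $g$ and $g'$ lie in the same chamber, then $H$ is affine on it with gradient $O(r)$, and the oscillation is $O(r/T)$. The image under $g$ of any other relevant cell lies within $C(r+1/T)$ of one of the hyperplanes, so there are at most $CT^d(r+1/T)$ such cells. On each of them the oscillation is $O(\min\{r,1/T\})$, because $|H|\le Cr$ and $H$ has a bounded Lipschitz constant. Both classes of cells contribute $O(rT^{d-1})$, and \eqref{eq:5.4} follows.

Let $Y_T=\{g\in\Omega:|M(g,T)|>T^\gamma\}$, and take $r=cT^{\gamma-d+1}$ with $c$ small. By \eqref{eq:5.4}, we have $|M|>T^\gamma/2$ on the $r$-neighbourhood of $Y_T$. By \eqref{eq:3.5}, this neighbourhood has measure at most $CT^{-\gamma}(\log T)^d$. Hence \eqref{eq:3.6} gives
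\[
\HHH^{n-\kappa}_\infty(Y_T)\le CT^{-\gamma+\kappa(d-1-\gamma)}(\log T)^d=CT^{-\kappa}(\log T)^d.
\]
This is summable over $T=2^j$, and \eqref{eq:5.3} follows.

\smallskip
\textsc{Step 3}. We use Jarn\'{\i}k's theorem~\cite{Ja}, in the form given in~\cite{BDV2}. \emph{Suppose that $0<s<d-1$, that $\delta(q)>0$ is non-increasing and tends to zero, and that}
\begin{equation}\label{eq:5.5}
\sum_{q=1}^\infty q^{d-1}\delta(q)^s=\infty.
\end{equation}
\emph{Then the set $W(\delta)$ of $\alpha\in\Rr^{d-1}$ with $|\alpha-p/q|<\delta(q)$ for infinitely many $(p,q)\in\Zz^{d-1}\times\mathbb{N}$ has infinite $\HHH^s$-measure in every non-empty open set.} The usual statement concerns the unit cube. The local one follows by applying it to $\delta(bq)$ and using the maps $\alpha\mapsto(\alpha+a)/b$, with $a\in\Zz^{d-1}$ and $b\in\mathbb{N}$.

Suppose that \eqref{eq:2.1} diverges. Put $T_j=2^j$ and $\mu_j=\max\{\psi(2T_j),T_j^\gamma\}$. Then
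\[
\sum_jT_j^{d\kappa}\mu_j^{-1-\kappa}=\sum_j\min\{T_j^{d\kappa}\psi(2T_j)^{-1-\kappa},1\}=\infty.
\]
Choose $K_j\ge1$ tending to infinity so slowly that the series still diverges when $\mu_j$ is replaced by $\lambda_j=K_j\mu_j$. It also diverges over the set $J$ of indices with $T_j^{d\kappa}\lambda_j^{-1-\kappa}\ge j^{-2}$. For $j\in J$ we have $\lambda_j\le j^2T_j^\gamma$, so that
\[
Q_j=T_j^{d-1}/\lambda_j\to\infty\qquad(j\in J).
\]
With a small constant $c_1>0$, define
\[
s=d-1-\kappa,\qquad
\delta_j=\frac{c_1}{T_jQ_j},\qquad
\delta(q)=\max\{\delta_j:j\in J,\ Q_j\ge q\}.
\]
The function $\delta$ is non-increasing and tends to zero. For those $j\in J$ with $2^i\le Q_j<2^{i+1}$, the number $\delta_j$ is comparable to $c_12^{-i-j}$, so the sum of the corresponding $\delta_j^s$ is at most $C\delta(2^i)^s$. Since
\[
\sum_{j\in J}Q_j^d\delta_j^s=c_1^s\sum_{j\in J}T_j^{d\kappa}\lambda_j^{-1-\kappa}=\infty,
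\]
we obtain $\sum_i2^{id}\delta(2^i)^s=\infty$, and hence \eqref{eq:5.5}.

Write $\Gamma=B\Zz^d$ and $y(g)=(gB)^T\nu$. After shrinking $U$ and choosing the basis $B$ suitably, we may assume that $y_d(g)\ge c$ on $U$. The map
\[
\alpha(g)=\frac{(y_1(g),\ldots,y_{d-1}(g))}{y_d(g)}
\]
is a submersion, because $G$ acts transitively on directions. Shrinking $U$ again, we may identify it, by a bi-Lipschitz diffeomorphism, with a product of balls in $\Rr^{d-1}\times\Rr^{n-d+1}$ on which $\alpha$ is the first projection. Jarn\'{\i}k's theorem and Eilenberg's inequality \cite[2.10.25]{Fe} then show that
\begin{equation}\label{eq:5.6}
\HHH^{n-\kappa}(\{g\in U:\alpha(g)\in W(\delta)\})=\infty.
\end{equation}
By Step 2, this remains true if we discard those $g$ for which \eqref{eq:5.3} fails.

Let $g$ be one of the remaining elements, and suppose that $|\alpha(g)-p/q|<\delta(q)$. Choose $j\in J$ with $Q_j\ge q$ and $\delta_j=\delta(q)$, and note that $j\to\infty$ as $q\to\infty$. The non-zero dual vector $\xi=(gB)^{-T}(p,q)$ satisfies
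\[
\Bigl|\xi-\frac q{y_d(g)}\,\nu\Bigr|\le Cq\delta(q)\le\frac{Cc_1}{T_j},
\qquad|\xi|\le CQ_j.
\]
If $c_1$ is sufficiently small, then \eqref{eq:5.1} holds with $T=T_j$. By \eqref{eq:5.2} and \eqref{eq:5.3}, for either choice of sign and for infinitely many $j$,
\[
\sup_{T_j\le t\le2T_j}\bigl(\pm E(g,t)\bigr)
\ge\frac1{T_j}\int_{T_j}^{2T_j}\frac{|E(g,t)|\pm E(g,t)}2\,\dd t
\ge\frac{c\lambda_j-T_j^\gamma}2
\ge\frac{cK_j-1}2\,\mu_j.
\]
As $\mu_j\ge\psi(t)$ for $t\le2T_j$ and $K_j\to\infty$, Theorem~\ref{th:2}(ii) is established.

\section{Madelung's Series}\label{sec:6}

In this section $d=n=3$ and $G=\SO(3)$. We bound the larger of the two sets in Theorem~\ref{th:4} from above, and the smaller one from below.

Let $\phi$ be a smooth radial function, supported in the interior of $P$ and equal to $1$ near the origin. Choose a smooth, compactly supported function $f$ which equals $(1-\phi(y))/|y|$ on $P$. Then
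\begin{equation}\label{eq:6.1}
S(\rho,t)=\sum_{m\ne0}\frac{\sigma(m)\phi(m/t)}{|m|}
+\frac1t\sum_{\rho m\in tP}\sigma(m)f(\rho m/t).
\end{equation}
The Mellin transform $\widetilde\phi$ of the radial profile of $\phi$ decays rapidly on vertical lines, and its only singularity is a simple pole at $0$ with residue $1$. The first sum in \eqref{eq:6.1} equals
\[
\frac1{2\pi\mathrm{i}}\int_{\operatorname{Re}s=3}\widetilde\phi(s)\,t^s\zeta_\sigma(1+s)\,\dd s.
\]
Since $\zeta_\sigma$ is entire and grows polynomially in vertical strips, moving the contour to the left shows that this tends to $\zeta_\sigma(1)$.

The second sum in \eqref{eq:6.1} equals
\[
\int_{\Rr^3}\partial_1\partial_2\partial_3f(z)\sum_{\rho m\in A_z}\sigma(m)\,\dd z,
\qquad
A_z=\{x\in tP:x_i\ge tz_i\text{ for }i=1,2,3\},
\]
and $A_z\in\AAA(Ct)$. If $\Gamma_0$ is the sublattice of index $2$ on which $\sigma=1$, then the inner sum is
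\[
2\,\card(\rho\Gamma_0\cap A_z)-\card(\rho\Zz^3\cap A_z),
\]
in which the volume terms cancel. For $\psi(t)=t$, the integral \eqref{eq:2.1} converges whenever $0<\kappa<1/2$. By \eqref{eq:4.4}, applied to $\Gamma_0$ and to $\Zz^3$, the second sum in \eqref{eq:6.1} is $o(t)$ for $\HHH^{3-\kappa}$-almost every $\rho$. Thus $S(\rho,t)\to\zeta_\sigma(1)$ outside a set of dimension at most $5/2$.

For the lower bound, fix $\tau>2$. For a non-zero residue class $r\in(\Zz/2\Zz)^3$, let $W_r$ be the set of unit vectors $y$ such that
\begin{equation}\label{eq:6.2}
\bigl|k-|k|y\bigr|=O(|k|^{1-\tau})
\end{equation}
along an infinite sequence of distinct vectors $k\in\Zz^3$ in the class $r$. Apply Jarn\'{\i}k's theorem with $\delta(q)=q^{-\tau}$, discard the rational points, and reduce the fractions to lowest terms. This shows that the union of the seven sets $W_r$ has dimension at least $3/\tau$. The group $\mathrm{GL}_3(\Zz)$ acts on the sphere by bi-Lipschitz maps and permutes these sets transitively, so each of them has dimension at least $3/\tau$.

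Let the facets of $P$ have outer unit normals $\nu_1,\ldots,\nu_N$ and lie at distances $h_1,\ldots,h_N$ from the origin. As in \eqref{eq:5.6}, the set of $\rho$ with $\rho^T\nu_1\in W_{(1,1,1)}$ has dimension at least $1+3/\tau$, and this tends to $5/2$ as $\tau\to2$. It remains to show that $S(\rho,t)$ is unbounded for each such $\rho$. From now on, the constants may depend on $\rho$ and $\tau$.

Take a large vector $k$ with odd coordinates which satisfies \eqref{eq:6.2} for $y=\rho^T\nu_1$. Put $K=|k|$, $\xi=\rho k/2$ and $\omega=h_1K/2$, so that $\sigma(m)=\ee(\xi\cdot\rho m)$. With $w$ as in Section~\ref{sec:5} and $T\ge1$, consider
\[
I=\int_T^{2T}w(t/T)\,\ee(-\omega t)\,\dd S(\rho,t)
=\sum_{0\ne x\in\rho\Zz^3}\frac{w(\|x\|_P/T)}{|x|}\,\ee(\xi\cdot x-\omega\|x\|_P).
\]
Integration by parts gives
\begin{equation}\label{eq:6.3}
|I|\le CKT\sup_{T\le t\le2T}|S(\rho,t)|.
\end{equation}
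On the cone over the $i$-th facet, the exponential in the sum equals $\ee(\xi_i'\cdot x)$, where $\xi_i'$ is a shortest vector congruent to $\xi-\omega\nu_i/h_i$ modulo $\rho\Zz^3$. By \eqref{eq:6.2}, we have $|\xi_1'|\le CK^{1-\tau}$.

Fix $\eta>0$ with $1+2\eta(N+1)<\tau-1$, and consider the $N+1$ numbers $T=K^{1+2\eta\ell}$ with $1\le\ell\le N+1$. For each $i$, at most one of them satisfies $K^{-\eta}<T|\xi_i'|<K^\eta$. We choose $T$ so that this happens for no $i$. Each cone then falls into one of two cases.

\textsc{Case} $T|\xi_i'|\le K^{-\eta}$. For large $K$, every relevant exponential has real part at least $1/2$, so the contribution of the cone has real part at least $cT^2$. This case includes $i=1$, since $T|\xi_1'|\to0$.

\textsc{Case} $T|\xi_i'|\ge K^\eta$. One of the vectors $v=\rho e_j$ satisfies $|1-\ee(\xi_i'\cdot v)|\ge c|\xi_i'|$. Let $\Phi(x)$ equal $w(\|x\|_P/T)/|x|$ in the cone and $0$ outside it. Shifting the variable of summation by $v$, we see that the contribution of the cone has modulus at most
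\[
\frac C{|\xi_i'|}\sum_{x\in\rho\Zz^3}|\Phi(x+v)-\Phi(x)|\le\frac{CT}{|\xi_i'|}\le CT^2K^{-\eta}.
\]

The points on the boundaries of the cones contribute $O(T)$. Hence $|I|\ge cT^2$ for large $K$, and \eqref{eq:6.3} yields
\[
\sup_{T\le t\le2T}|S(\rho,t)|\ge cT/K\ge cK^{2\eta}.
\]
Letting $K\to\infty$, we obtain Theorem~\ref{th:4}.

\end{document}
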